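\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{choice}[theorem]{Choice}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\euO}{\mathfrak O}
\newcommand{\euP}{\mathfrak P}
\newcommand{\euA}{\mathfrak A}
\newcommand{\euB}{\mathfrak B}
\newcommand{\euJ}{\mathfrak J}
\newcommand{\euc}{\mathfrak c}
\newcommand{\eub}{\mathfrak b}
\newcommand{\eua}{\mathfrak a}
\newcommand{\cF}{\mathcal F}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}

\begin{document}
\title[Scaffolds of given precision]{Necessary and sufficient conditions for Galois scaffolds of given precision}
\author{Claude}
\date{Autonomous unpublished manuscript}
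\subjclass[2020]{Primary 11S15, Secondary 11R33, 16T05}
\keywords{Galois scaffold, Galois module structure, Hopf--Galois extension}

\begin{abstract}
Let $L/K$ be a totally ramified Galois extension of local fields whose degree is a power of the residue characteristic. Byott and Elder gave conditions that suffice for $L/K$ to have a Galois scaffold of precision $c$. We give conditions that are necessary and sufficient, for every $c$, every Galois group and either characteristic, together with a closed formula for the largest attainable precision. The same result holds for Hopf--Galois extensions, separable or not. We then determine exactly when the hypotheses of Byott and Elder can be met, and answer their question on the best choice of generators. Their hypotheses turn out to be necessary under explicit inequalities on the ramification filtration, but not in general.
\end{abstract}

\maketitle

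\section{Introduction}

Let $K$ be a complete discretely valued field of residue characteristic $p$, and let $L/K$ be a totally ramified extension of degree $q=p^n>1$. Write $v$ for the normalized valuation of $L$, so that $v(K^\times)=q\bZ$. Write $\euO$, $\euP$, $\pi$ for the valuation ring of $L$, its maximal ideal and a prime element. Suppose for now that $L/K$ is Galois, with group $G$ and lower ramification numbers $b_1\le\dots\le b_n$.

A Galois scaffold on $L/K$ reduces questions about the ideals of $\euO$, as modules over their associated orders, to calculations with the $b_i$. How much can be deduced depends on the precision of the scaffold \cite[Theorem 3.1]{BCE}. So one would like to answer the following.

\begin{question}\label{ques}
Given $c$, which extensions have a Galois scaffold of precision $c$?
\end{question}

The known answers are partial.
\begin{enumerate}
\item In characteristic $p$, Elder \cite{Eld09} constructed scaffolds on certain elementary abelian extensions. Byott and Elder \cite{BE13} treated degree $p^2$, with conditions that they showed to be necessary when $p\le3$.
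\item For arbitrary $G$ and $K$, Byott and Elder \cite[Theorem 2.10]{BE18} gave sufficient conditions. These bound $n(n+1)/2$ error terms attached to chosen generators $X_1,\dots,X_n$ of $L$. They asked how to choose the generators so as to maximize the precision \cite[Question 2.12]{BE18}.
\item Further families with scaffolds were found by Elder and Keating in characteristic $p$ \cite{EK22,EK23}, and by Keating and Schwartz in characteristic $0$ \cite{KS21,KS24}. Most of these constructions rest on (2).
\item Keating \cite{Kea} settled the case $c=1$: the extensions in question are the semistable extensions of Bondarko \cite{Bon02}. He remarks that his construction does not appear to give higher precision.
\end{enumerate}

We answer Question \ref{ques} for all $c$. Put $z_\sigma=\sigma(\pi)/\pi-1$. For a function $h\colon G\to L$, let $\|h\|$ be the least valuation of a coefficient of the polynomial of degree $<q$ that takes the value $h(\sigma)$ at each $z_\sigma$. Let $F\in L[T,U]$ and $S\in L[T]$ be the polynomials, of degree $<q$ in each variable, with
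\begin{equation}\label{FS}
F(z_\sigma,z_\tau)=z_{\sigma\tau},\qquad S(0)=p,\qquad S(z_\sigma)=z_{\sigma^p}/z_\sigma\quad(\sigma\neq1).
\end{equation}

\begin{theorem}\label{intro-thm}
For $1\le c\le\infty$ the following are equivalent.
\begin{enumerate}
\item[(i)] $L/K$ has a Galois scaffold of precision $c$.
\item[(ii)] For some $X\in L^\times$ with $p\nmid v(X)$, one can write $(\sigma-1)X=\mu(\sigma)+\epsilon(\sigma)$ with $\mu\colon G\to K$ and $\|\epsilon\|\ge v(X)+c$.
\item[(iii)] $p\nmid b_1$, the coefficients of $F$ lie in $\euO$, and those of $F(T,U)-F(U,T)$ and $S(T)$ lie in $\euP^c$.
\end{enumerate}
\end{theorem}

Condition (ii) has the shape of the criterion in \cite{BE18}, with a single generator and a different measure of the error. Condition (iii) can be tested on any prime element, and it gives the best precision in closed form. In \S\ref{sec-main} we prove the theorem for all Hopf--Galois extensions, a setting in which scaffolds have been constructed in \cite[\S5]{BCE} and \cite{Koc,Eld15}. We also determine the possible shift parameters, which settles a question in \cite[Remark 2.9]{BCE}.

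In \S\ref{sec-converse} we return to the hypotheses of \cite{BE18}. Theorem \ref{converse} shows that $n$ of their inequalities suffice. It also shows that the hypotheses can be met exactly when $L$ has scaffolds of specified precisions over the fields of a tower, and it exhibits optimal generators. Theorem \ref{numerical} gives conditions on the ramification filtration under which every extension with a scaffold satisfies these hypotheses. The examples in \S\ref{sec-examples} show that some such condition is needed, and that the best precision is not determined by the ramification filtration.

Several ingredients come from earlier work. The valuation $w$ and the lattice $\euB$ used below are Bondarko's filtrations on $L[G]$ and $L\otimes_KL$ \cite{Bon00,Bon02}; see also \cite{BLP}. In that language, the case $c=1$ of (i)$\Leftrightarrow$(ii) in Theorem \ref{intro-thm} is a form of Keating's theorem. It is also known from \cite{Bon02,Kea} that a Galois scaffold forces the $b_i$ to be congruent modulo $q$. The device of generating a scaffold from one element of $L$ is taken from \cite[Example 2.8, Theorem A.1]{BCE}, and the induction in \S\ref{sec-suff} is modelled on the one in \cite{BE18}.

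\subsection{Outline of the method}
The simplest case already shows what limits the precision.

\begin{example}
Let $n=1$ and $p\nmid b_1$, and let $\sigma$ generate $G$. The operator $\Psi=\sigma-1$ raises valuations by at least $b_1$, and $\Psi^p$ raises them by at least $v(p)+b_1$. This gives a scaffold of precision $v(p)-(p-1)b_1$ \cite[Example 2.8]{BCE}. Here $S=p\prod_{\tau\ne1}(1-T/z_\tau)$, whose leading coefficient has exactly this valuation.
\end{example}

For larger $n$, the precision measures how nearly the operators of the scaffold commute and have $p$th power zero. Dually, it measures how nearly the group law $F$ can be turned into $T+U$ by a change of coordinate. Lazard's lemma on symmetric cocycles shows that the only obstructions are $F(T,U)-F(U,T)$ and $S$.

\subsection{Definition of a scaffold}
Write each integer $0\le s<q$ as $\sum_{i=1}^ns_{(n-i)}p^{n-i}$ with $0\le s_{(n-i)}<p$. Write $s\preceq a$ if no digit of $s$ exceeds the corresponding digit of $a$. Given integers $\beta_1,\dots,\beta_n$ prime to $p$, put $\eub(s)=\sum_is_{(n-i)}p^{n-i}\beta_i$. For $t\in\bZ$, define $0\le\eua(t)<q$ by $\eub(\eua(t))\equiv-t\bmod q$. Throughout, $c$ is a positive integer or $\infty$, and $\pi^\infty=0$.

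\begin{definition}[{\cite[Definition 2.3]{BCE}}]
Let $A$ be a $K$-algebra of dimension $q$ acting on $L$. An \emph{$A$-scaffold of precision $c$} with shift parameters $\beta_i$ consists of elements $\lambda_t\in L$ $(t\in\bZ)$ and $\Psi_1,\dots,\Psi_n\in A$ such that $v(\lambda_t)=t$, $\lambda_{t+q}\in K\lambda_t$, $\Psi_i1=0$, and, modulo $\lambda_{t+p^{n-i}\beta_i}\euP^c$,
$$\Psi_i\lambda_t\equiv\begin{cases}u_{i,t}\lambda_{t+p^{n-i}\beta_i}&\text{if }\eua(t)_{(n-i)}\ge1,\\0&\text{otherwise,}\end{cases}$$
for some units $u_{i,t}\in\euO_K^\times$. It is a \emph{Galois scaffold} if $A=K[G]$ and $\beta_i=b_i$.
\end{definition}

We do not need the residue field to be perfect. Put $\Psi^{(s)}=\Psi_n^{s_{(0)}}\cdots\Psi_1^{s_{(n-1)}}$. By iteration, for any ordering of the factors there are units $u\in\euO_K^\times$ with
\begin{equation}\label{iterate}
\Psi^{(s)}\lambda_t\equiv\begin{cases}u\lambda_{t+\eub(s)}&\text{if }s\preceq\eua(t),\\0&\text{otherwise}\end{cases}\pmod{\lambda_{t+\eub(s)}\euP^c}.
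\end{equation}

\section{Main result: A criterion for scaffolds of given precision}\label{sec-main}

In this section $L/K$ need be neither normal nor separable. Let $A$ be a cocommutative $K$-Hopf algebra for which $L/K$ is Hopf--Galois \cite[\S2]{Chi}. This means that $L$ is an $A$-module algebra and that $A_L=L\otimes_KA\to\mathrm{End}_K(L)$ is bijective. Let $B$ be the dual Hopf algebra and put $B_L=L\otimes_KB$. We regard $A_L$ and $B_L$ as dual Hopf algebras over $L$. The product in $A_L$ is thus $L$-bilinear, and it agrees with composition on $A$. We write $\Delta$ for comultiplication and $h(1)$ for the counit of $h\in B_L$.

For $y\in L$ define $\hat y\in B_L$ by $\langle\xi,\hat y\rangle=\xi y$. The map $y\mapsto\hat y$ is a $K$-algebra homomorphism whose image spans $B_L$ over $L$. Since $L$ is an $A$-module,
\begin{equation}\label{coact}
\hat y=\sum y_jh_j\quad(y_j\in L,\ h_j\in B)\qquad\Longrightarrow\qquad\Delta\hat y=\sum\hat y_j\otimes h_j.
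\end{equation}
When $A=K[G]$, the algebra $B_L$ consists of the functions $G\to L$, with $\Delta h(\sigma,\tau)=h(\sigma\tau)$ and $\hat y(\sigma)=\sigma y$.

For a $K$-linear endomorphism $\xi$ of $L$, put
$$w(\xi)=\min\{v(\xi y)-v(y):y\in L^\times\}.$$
It is enough to let $y$ run over any $q$ elements whose valuations are distinct modulo $q$. Clearly $w(\xi\circ\eta)\ge w(\xi)+w(\eta)$.

Put $z=\hat\pi/\pi-1$ and $P(T)=\pi^{-q}E(\pi+\pi T)$, where $E$ is the Eisenstein polynomial of $\pi$. Then $B_L=L[z]\cong L[T]/(P)$, with $P(0)=0$ and $P\equiv T^q\bmod\euP$. Hence $\euB=\euO[z]$ is a local ring. Let $\|h\|=\sup\{m:h\in\pi^m\euB\}$.

Let $F\in L[T,U]$ be the polynomial, of degree $<q$ in each variable, with $\Delta z=F(z\otimes1,1\otimes z)$. Since $z(1)=0$, we have $F(T,0)=T$ and $F(0,U)=U$. Define polynomials $[1](T)=T$ and $[k+1](T)=F([k](T),T)$, and let $S$ be the remainder of $[p](T)/T$ on division by $P$. When $A=K[G]$, these definitions agree with \eqref{FS}.

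\begin{assumption}\label{ass}
$F\in\euO[T,U]$, and $p\nmid w(\xi)$ for some nonzero $\xi\in A$.
\end{assumption}

\begin{definition}
If Assumption \ref{ass} holds, let $\euc(L/K,A)\le\infty$ be the least valuation of a coefficient of $F(T,U)-F(U,T)$ or of $S(T)$. Otherwise put $\euc(L/K,A)=0$. We omit $A$ from the notation when $A=K[G]$.
\end{definition}

\begin{theorem}\label{main}
For $1\le c\le\infty$ the following are equivalent.
\begin{enumerate}
\item[(i)] $L$ has an $A$-scaffold of precision $c$, for some shift parameters.
\item[(ii)] There are $X\in L^\times$ and $\mu\in B$ with $p\nmid v(X)$ and $\|\hat X-X-\mu\|\ge v(X)+c$.
\item[(iii)] $c\le\euc(L/K,A)$.
\end{enumerate}
Suppose that these hold. Then there is an integer $b$ such that $\beta_1,\dots,\beta_n$ are the shift parameters of some $A$-scaffold if and only if $\beta_i\equiv b\bmod p^i$ for all $i$. The operators $\Psi_i$ of any $A$-scaffold also belong to one of precision $\euc(L/K,A)$ in which all $u_{i,t}=1$. If $A=K[G]$, then $b_i\equiv b\bmod q$ for all $i$.
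\end{theorem}

\subsection{Proof of Theorem \ref{main}}

\subsubsection{Preliminary results}
Put $\euA=\{\xi\in A_L:w(\xi)\ge0\}$ and $\euJ=\{\xi\in\euA:\xi1=0\}$. Expand $y\in L^\times$ in the basis $1,\pi,\dots,\pi^{q-1}$. Since $(1+z)^q\equiv1\bmod\pi\euB$, we obtain
\begin{equation}\label{orbit}
\hat y/y\equiv(1+z)^{v(y)}\bmod\pi\euB.
\end{equation}
Moreover $\xi(\pi^t)/\pi^t=\langle\xi,(1+z)^t\rangle$, so $\euA$ and $\euB$ are dual lattices.

\begin{lemma}\label{basis}
\begin{enumerate}
\item[(a)] Let $\xi_s\in\euA$ and $y_a\in L^\times$ for $0\le s,a<q$. If the matrix $(\xi_s(y_a)/y_a)$ is invertible modulo $\euP$, then the $\xi_s$ form a basis of $\euA$.
\item[(b)] The conditions $F\in\euO[T,U]$, $\Delta\euB\subseteq\euB\otimes\euB$ and $\euA\euA\subseteq\euA$ are equivalent. They hold if $\euA$ is spanned by $L$-multiples of elements of $A$.
\end{enumerate}
\end{lemma}
\begin{proof}
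The matrix in (a) is that of the pairing with the elements $\hat y_a/y_a$ of $\euB$. The equivalences in (b) follow from duality and from $\euB=\euO[z]$. The last assertion holds because $w(\xi\eta)\ge w(\xi)+w(\eta)$ for $\xi,\eta\in A$, and hence for their $L$-multiples.
\end{proof}

A \emph{coordinate} is an element $x=\sum_{j=1}^{q-1}a_jz^j\in\euB$ with $a_1$ a unit. Its powers $1,x,\dots,x^{q-1}$ form a basis of $\euB$. Let $P_x$ be its minimal polynomial, and define $F_x$, $[k]_x$, $S_x$ as above with $x$ in place of $z$. We call $x$ \emph{additive modulo $\euP^c$} if $F_x\in T+U+\euP^c[T,U]$.

\begin{lemma}\label{rational}
Suppose that $F\in\euO[T,U]$. Then there is a coordinate $x=\theta f$ with $\theta\in L^\times$ and $f\in B$. Put $b=v(\theta)$, and let $D_j\in A$ be the basis dual to the $f^j$. Then
\begin{equation}\label{wD}
w\Bigl(\sum a_jD_j\Bigr)=\min_j\,(v(a_j)+jb)\qquad(a_j\in L).
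\end{equation}
Assumption \ref{ass} holds if and only if $p\nmid b$, and in that case $x$ is additive modulo $\euP$. If $A=K[G]$, then $b_i\equiv b\bmod q$ for all $i$.
\end{lemma}
\begin{proof}
Write $\hat\pi=\sum_{k=0}^{q-1}\pi^kh_k$ with $h_k\in B$. By \eqref{coact},
$$\Delta(1+z)=\sum_k(1+z)^k\otimes\pi^{k-1}h_k.$$
The $(1+z)^k$ form a basis of $\euB$, so every $\pi^{k-1}h_k$ lies in $\euB$. Their sum is $1+z$, so in one of them the coefficient of $z$ is a unit. For this $k$ take $\theta=\pi^{k-1}$ and $f=h_k-h_k(1)$.

The $\theta^{-j}D_j$ form a basis of $\euA$. This gives \eqref{wD}, and so Assumption \ref{ass} amounts to $p\nmid b$. If $A=K[G]$ and $\sigma\ne1$, then $v(z_\sigma)=v(x(\sigma))\equiv b\bmod q$, because $f(\sigma)\in K$.

Let $p\nmid b$. The coefficient of $T^jU^k$ in $F_x$ lies in $\euO\cap\theta^{1-j-k}K$, so it can be a unit only if $j+k\in\{1,q+1\}$. Thus $F_x$ reduces modulo $\euP$ to $T+U+N(T,U)$, with $N$ homogeneous of degree $q+1$. As $N$ has degree $<q$ in each variable, it is divisible by $T^2U^2$. The terms of degree $q+1$ in the coassociative law give
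\begin{equation}\label{cocycle}
N(T,U)+N(T+U,V)=N(U,V)+N(T,U+V)
\end{equation}
modulo $(T^q,U^q,V^q)$. No monomial of this ideal occurs in \eqref{cocycle}, so it is an identity of polynomials. Differentiating in $T$ at $T=0$, and in $V$ at $V=0$, we find that both partial derivatives of $N$ vanish. Euler's identity gives $(q+1)N=0$, so $N=0$.
\end{proof}

\begin{lemma}\label{invariance}
Suppose that $F\in\euO[T,U]$. The least valuation of a coefficient of $F_x(T,U)-F_x(U,T)$ is the same for all coordinates $x$. The same is true of $S_x$.
\end{lemma}
\begin{proof}
The polynomial $F_x$ is symmetric modulo $\euP^m$ exactly when $\euB/\pi^m\euB$ is cocommutative. This proves the first claim.

For the second, write $z=g(x)$, where $g(T)=Tg_1(T)\in\euO[T]$ and $g_1(0)$ is a unit. The polynomial $g(F_x(T,U))-F(g(T),g(U))$ lies in $(P_x(T),P_x(U))$ and vanishes when $T=0$ or $U=0$. Since $P_x(0)=0$, it therefore lies in $(UP_x(T),TP_x(U))$. Also $P_x(F_x(T,U))\in(P_x(T),P_x(U))$, so $P_x(T)$ divides each $P_x([k]_x(T))$. Induction on $k$ now gives
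$$g([k]_x(T))\equiv[k](g(T))\bmod TP_x(T).$$
Take $k=p$, divide by $T$ and put $T=x$. The result is $S_x(x)\,g_1([p]_x(x))=g_1(x)\,S(z)$. Both values of $g_1$ are units of $\euB$, so $\|S_x(x)\|=\|S(z)\|$.
\end{proof}

\subsubsection{Additive coordinates}
When $\euA$ is a ring, consider the condition
\begin{equation}\tag{$R_c$}
[\xi,\eta]\in\pi^c\euA\quad\text{and}\quad\xi^p\in\pi^c\euA\qquad\text{for all }\xi,\eta\in\euJ,
\end{equation}
where $[\xi,\eta]=\xi\eta-\eta\xi$.

\begin{lemma}\label{divided}
Let $x$ be additive modulo $\euP^c$. Let $\delta_0,\dots,\delta_{q-1}$ be the basis of $\euA$ dual to the $x^j$, and put $\delta_j=0$ for $j\ge q$. Then $p\in\euP^c$,
\begin{equation}\label{divpow}
\delta_j\delta_k\equiv\binom{j+k}{j}\delta_{j+k}\bmod\pi^c\euA,
\end{equation}
and $(R_c)$ holds.
\end{lemma}
\begin{proof}
The polynomial $P_x(T+U)-P_x(T)-P_x(U)$ has degree $<q$ in each variable, and it vanishes modulo $\pi^c$ at $(x\otimes1,1\otimes x)$. So its coefficients lie in $\euP^c$. One of them is $\binom q{q/p}$, which is $p$ times a unit.

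Congruence \eqref{divpow} follows from $\langle\delta_j\delta_k,x^m\rangle=\langle\delta_j\otimes\delta_k,(\Delta x)^m\rangle$. It shows that $\euA/\pi^c\euA$ is commutative and that $\delta_{p^k}^p\equiv0$. It also shows that each $\delta_s$ is congruent to a unit multiple of $\prod_k\delta_{p^k}^{s_{(k)}}$. Since $p\in\euP^c$, condition $(R_c)$ follows.
\end{proof}

\begin{lemma}\label{fromX}
Suppose that $X,\mu$ satisfy Theorem \ref{main}(ii). Then Assumption \ref{ass} holds, and $(\mu-\mu(1))/X$ is a coordinate that is additive modulo $\euP^c$.
\end{lemma}
\begin{proof}
Put $\epsilon=\hat X-X-\mu$. Since $\mu(1)=-\epsilon(1)$ has valuation at least $\|\epsilon\|$, we may assume that $\mu(1)=0$. By \eqref{orbit}, $x=\mu/X$ is congruent to $(1+z)^{v(X)}-1$ modulo $\pi\euB$, so it is a coordinate. The basis dual to the $x^j$ consists of $L$-multiples of elements of $A$. Thus $F$ is integral by Lemma \ref{basis}(b). Formula \eqref{wD} holds with $\theta=1/X$, so Assumption \ref{ass} holds.

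Write $\epsilon=\sum_{j<q}y_j\mu^j$ with $y_j\in L$. Each term satisfies $\|y_j\mu^j\|\ge v(X)+c$. Applying \eqref{coact} to $\hat X=X+\mu+\epsilon$ gives
$$\Delta\mu-\mu\otimes1-1\otimes\mu=\epsilon\otimes1+\sum_j\hat y_j\otimes\mu^j-\Delta\epsilon.$$
By \eqref{orbit}, the right side lies in $X\pi^c\,\euB\otimes\euB$.
\end{proof}

For $j\ge2$ let $\Lambda_j\in\bZ[T,U]$ be $(T+U)^j-T^j-U^j$, divided by $p$ if $j$ is a power of $p$. We use Lazard's lemma \cite[Lemme 3]{Laz}: over a field of characteristic $p$, every symmetric homogeneous solution of \eqref{cocycle} of degree $j$ is a scalar multiple of $\Lambda_j$.

\begin{proposition}\label{lazard}
Suppose that Assumption \ref{ass} holds and that $c$ is finite. There is a coordinate additive modulo $\euP^c$ if and only if $c\le\euc(L/K,A)$.
\end{proposition}
\begin{proof}
By Lemma \ref{invariance}, we may compute $\euc(L/K,A)$ in any coordinate. If $x$ is additive modulo $\euP^c$, then modulo $\euP^c$ the polynomial $F_x$ is symmetric, and $[p]_x(T)\equiv pT\equiv0$ by Lemma \ref{divided}. So $c\le\euc(L/K,A)$.

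Conversely, let $c\le\euc(L/K,A)$. Then $p=S(0)\in\euP^c$. Lemma \ref{rational} provides a coordinate additive modulo $\euP$. Suppose that $F_x=T+U+\pi^mN$ with $N$ integral and $1\le m<c$. The reduction of $N$ is symmetric. As in the proof of Lemma \ref{rational}, coassociativity shows that this reduction satisfies \eqref{cocycle} as a polynomial identity. Hence
$$N\equiv\sum_{j=2}^{2q-2}\nu_j\Lambda_j\bmod\euP\qquad(\nu_j\in\euO).$$
For $j>q$ the coefficient $\binom jq$ of $T^qU^{j-q}$ in $\Lambda_j$ is a unit, so $\nu_j\in\euP$. Replace $x$ by $x-\pi^m\sum\nu_jx^j$, where the sum is over the $j<q$ that are not powers of $p$. We then have $N\equiv\sum_{k=1}^n\nu_{p^k}\Lambda_{p^k}$.

For $j=p^k$ with $k\ge1$,
$$\sum_{l=1}^{p-1}\Lambda_j(lT,T)=(p^{j-1}-1)T^j\equiv-T^j\bmod p.$$
Consequently
$$S_x(T)\equiv-\pi^m\sum_{k=1}^n\nu_{p^k}T^{p^k-1}\bmod\euP^{m+1}.$$
Since $m<c$, every $\nu_{p^k}$ lies in $\euP$. So $x$ is additive modulo $\euP^{m+1}$, and we conclude by induction.
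\end{proof}

\subsubsection{Scaffolds and the condition $(R_c)$}
Given operators $\Psi_i$ and integers $\beta_i$, put $\psi_i=\pi^{-p^{n-i}\beta_i}\Psi_i$ and $\psi^{(s)}=\pi^{-\eub(s)}\Psi^{(s)}$.

\begin{proposition}\label{necessary}
Suppose that $L$ has an $A$-scaffold of precision $c$. Then Assumption \ref{ass} and $(R_c)$ hold. Moreover $w(\Psi_i)=p^{n-i}\beta_i$ and $\beta_i\equiv b\bmod p^i$, with $b$ as in Lemma \ref{rational}.
\end{proposition}
\begin{proof}
By \eqref{iterate}, $w(\Psi^{(s)})=\eub(s)$. The matrix $(\psi^{(s)}(\lambda_t)/\lambda_t)$, indexed by $s$ and $\eua(t)$, is triangular modulo $\euP$ with units on the diagonal. By Lemma \ref{basis}, the $\psi^{(s)}$ form a basis of $\euA$ and $F$ is integral. As $w(\Psi_n)=\beta_n$, Assumption \ref{ass} holds. Let $x$ be the coordinate of Lemma \ref{rational}, with dual basis $\delta_j$.

For an element of $A$, the finite numbers on the right of \eqref{wD} are distinct modulo $q$. So $\psi_i$ is congruent modulo $\pi\euA$ to a unit multiple of a single $\delta_{j_i}$, where $j_ib\equiv p^{n-i}\beta_i\bmod q$. The $\psi_i$ span $\euJ/(\euJ^2+\pi\euJ)$. By \eqref{divpow}, the $n$ elements $\delta_{p^k}$ form a basis of this space, and the other $\delta_j$ with $j>0$ vanish in it. Hence each $j_i$ is a power of $p$. Therefore $j_i=p^{n-i}$ and $\beta_i\equiv b\bmod p^i$.

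Choose $t$ with $\eua(t)=q-1$. The elements $\Psi^{(s)}\lambda_t$ have valuations $t+\eub(s)$, which are distinct modulo $q$. Thus $v(\xi\lambda_t)=t+w(\xi)$ for all $\xi\in A$. Evaluating $\Psi_i^p$, $\Psi_i\Psi_j$ and $\Psi_j\Psi_i$ on $\lambda_t$, we deduce that
$$\psi_i^p\equiv0,\qquad[\psi_i,\psi_j]\equiv a_{ij}\psi_i\psi_j\pmod{\pi^c\euA}\qquad(i>j)$$
for some $a_{ij}\in\euO_K$.

Suppose that $\euA/\pi^m\euA$ is commutative, where $0\le m<c$. Then $a_{ij}\in\euP^m$, so all commutators lie in the ideal $\pi^m\euJ^2+\pi^{m+1}\euA$. Since $x$ is additive modulo $\euP$, we have $\langle\euJ^2,x\rangle\subseteq\euP$. Hence $\Delta x$ is symmetric modulo $\pi^{m+1}$. As $x$ generates $\euB$, it follows that $\euA/\pi^{m+1}\euA$ is commutative. By induction, $\euA/\pi^c\euA$ is commutative. Comparing ranks over $R=\euO/\euP^c$ gives
$$\euA/\pi^c\euA\cong R[T_1,\dots,T_n]/(T_1^p,\dots,T_n^p),\qquad\psi_i\mapsto T_i.$$

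Finally, $\euA$ is a bialgebra, being dual to $\euB$, and $\Delta\psi_1\equiv\psi_1\otimes1+1\otimes\psi_1\bmod\euJ\otimes\euJ$. The coefficient of $T_1\otimes T_1^{p-1}$ in $(\Delta T_1)^p=0$ is therefore $p$. So $p=0$ in $R$, and $(R_c)$ follows.
\end{proof}

\begin{proposition}\label{construct}
Suppose that Assumption \ref{ass} and $(R_c)$ hold, and let $\beta_i\equiv b\bmod p^i$. Then there are $\Psi_i\in A$ with $\Psi_i1=0$ and $w(\Psi_i)=p^{n-i}\beta_i$. Any such elements have the following properties.
\begin{enumerate}
\item[(a)] The $\psi^{(s)}$ form a basis of $\euA$, and the $\Psi_i$ belong to a scaffold of precision $c$ with all $u_{i,t}=1$.
\item[(b)] Let $e_s\in B$ be the basis dual to the $\Psi^{(s)}$. For $\rho\in L$ with $v(\rho)\equiv b\bmod q$, put
\begin{equation}\label{bestX}
X=\frac{\Psi^{(q-2)}\rho}{\Psi^{(q-1)}\rho}.
\end{equation}
Then $v(X)=-\beta_n$ and $\|\hat X-X-e_1\|\ge v(X)+c$.
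\end{enumerate}
\end{proposition}
\begin{proof}
By \eqref{wD}, suitable $K$-multiples of the $D_{p^{n-i}}$ will serve as the $\Psi_i$. For any choice, \eqref{wD} shows that $\psi_i$ is a unit multiple of $\delta_{p^{n-i}}$ modulo $\pi\euA$. By \eqref{divpow}, the $\psi^{(s)}$ then form a basis of $\euA$. In particular $w(\Psi^{(s)})=\eub(s)$ and $\|e_s\|=-\eub(s)$.

Choose $\rho\ne0$ with $v(\Psi^{(q-1)}\rho)=v(\rho)+\eub(q-1)$, and put $\rho_s=\Psi^{(s)}\rho$. Since $\psi^{(q-1-s)}\psi^{(s)}\equiv\psi^{(q-1)}\bmod\pi\euA$, we have $v(\rho_s)=v(\rho)+\eub(s)$ for all $s$. These valuations are distinct modulo $q$. By $(R_c)$,
\begin{equation}\label{shift}
\Psi_i\rho_s\equiv\begin{cases}\rho_{s+p^{n-i}}&\text{if }s_{(n-i)}<p-1,\\0&\text{otherwise}\end{cases}\pmod{\rho_s\euP^{p^{n-i}\beta_i+c}}.
\end{equation}
Write $1=\sum a_s\rho_s$ with $a_s\in K$. Every term lies in $\euO$. Applying $\Psi_i$ and using \eqref{shift}, we find that $a_s\rho_s\in\euP^c$ whenever $s_{(n-i)}<p-1$. So, after multiplying $\rho$ by an element of $K^\times$, we have $\rho_{q-1}\equiv1\bmod\euP^c$. In particular $v(\rho)\equiv-\eub(q-1)\equiv b\bmod q$. Any element with valuation in this class is a $K$-multiple of $\rho$ plus a term of higher valuation, so it could have been used as $\rho$.

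Let $\pi_K$ be a prime element of $K$, and put
$$\lambda_t=\pi_K^{(t+\eub(a))/q}\rho_{q-1-a},\qquad a=\eua(t).$$
Then $v(\lambda_t)=t$, and \eqref{shift} gives (a).

For (b), we have $X\equiv\rho_{q-2}\bmod X\euP^c$. Hence $\Psi_nX\equiv1\bmod\euP^c$, and \eqref{shift} gives $v(\Psi^{(s)}X)\ge v(X)+\eub(s)+c$ for $s\ge2$. Now use $\hat X=\sum_s(\Psi^{(s)}X)e_s$ and $e_0=1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{intro-thm}]
Propositions \ref{necessary} and \ref{construct} show that (i) implies (ii). Lemma \ref{fromX} and Proposition \ref{lazard} show that (ii) implies (iii). If (iii) holds, then Proposition \ref{lazard} and Lemma \ref{divided} give $(R_m)$ for every finite $m\le c$. Hence $(R_c)$ holds, and Proposition \ref{construct} gives (i).

The remaining assertions of Theorem \ref{main} follow from Lemma \ref{rational}, Proposition \ref{necessary}, and Proposition \ref{construct} with $c=\euc(L/K,A)$. Finally, let $A=K[G]$ and suppose that $F$ is integral. By Lemma \ref{rational}, Assumption \ref{ass} amounts to $p\nmid b_1$, and we may take $\beta_i=b_i$. This gives Theorem \ref{intro-thm}.
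\end{proof}

\section{The converse of the Byott--Elder theorem}\label{sec-converse}

From now on $L/K$ is Galois. We use the ramification theory of \cite[IV]{Ser}.

\begin{choice}
Choose a composition series $G=H_0\supset\dots\supset H_n=\{1\}$ refining the ramification filtration, and elements $\sigma_i\in H_{i-1}\setminus H_i$. Put $K_i=L^{H_i}$.
\end{choice}

The $H_i$ are normal in $G$, and for $i\le j$ the element $\sigma_i$ has lower ramification number $b_i$ in $K_j/K$. Put
$$\gamma_i=(p-1)\sum_{k<i}p^{n-k-1}b_k,\qquad d=(p-1)\sum_{k=1}^np^{n-k}b_k=\sum_{\sigma\neq1}v(z_\sigma).$$
Thus $0=\gamma_1<\dots<\gamma_n$. The upper ramification numbers $u_i$ satisfy
\begin{equation}\label{key}
p^{n-1}u_i=\gamma_i+p^{n-i}b_i\le\gamma_k+p^{n-k}b_i\qquad(i\le k).
\end{equation}
Replacing $L/K$ by $L/K_{k-1}$ lowers each of the quantities $p^{n-1}u_i$ $(i\ge k)$ by $\gamma_k$, and it lowers $d$ by $p\gamma_k$.

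The main theorem of \cite{BE18} produces a Galois scaffold of precision $c$ from the following hypotheses.

\begin{assumption}\label{BE}
The $b_i$ are prime to $p$ and congruent modulo $q$. There are $X_j\in K_j$ with $v(X_j)=-p^{n-j}b_j$ such that, for $1\le i\le j\le n$, we have $(\sigma_i-1)X_j=\mu_{i,j}+\epsilon_{i,j}$ with $\mu_{i,j}\in K^\times$, $\mu_{j,j}=1$ and
$$v(\epsilon_{i,j})-v(\mu_{i,j})\ge p^{n-1}u_i-p^{n-j}b_i+c.$$
\end{assumption}

Put $N_i=p^{n-1}u_i+c$. Since $v((\sigma_i-1)X_j)=v(X_j)+p^{n-j}b_i$, the displayed inequality is equivalent to $\epsilon_{i,j}\in X_j\euP^{N_i}$. We call $\Psi_1,\dots,\Psi_n$ \emph{adapted} if $\Psi_i\in K[H_{i-1}]$, $\Psi_i1=0$ and $w(\Psi_i)=p^{n-i}b_i$.

\begin{theorem}\label{converse}
For $1\le c\le\infty$ the following are equivalent.
\begin{enumerate}
\item[(a)] Assumption \ref{BE} holds.
\item[(b)] There is $X\in L^\times$ with $p\nmid v(X)$ and $(\sigma_i-1)X\in K+X\euP^{N_i}$ for $1\le i\le n$.
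\item[(c)] For $1\le k\le n$, the extension $L/K_{k-1}$ has a Galois scaffold of precision $c+\gamma_k$.
\end{enumerate}
Thus Assumption \ref{BE} holds exactly when
$$c\le\min_{1\le k\le n}\bigl(\euc(L/K_{k-1})-\gamma_k\bigr).$$
For every such $c$, one may take $X_n$ from \eqref{bestX} with any adapted operators, and take $X_j$ to be the norm of $X_n$ to $K_j$, in each case up to a factor in $K^\times$.
\end{theorem}

The last two sentences answer \cite[Question 2.12]{BE18}. Condition (c) can often be verified from the ramification filtration. Note that $w(\sigma-\tau)$ is the lower ramification number of $\tau^{-1}\sigma$.

\begin{theorem}\label{numerical}
Suppose that for all $i,j$,
$$v(p)\ge d+c,\qquad w(\sigma_i^p-1)\ge p^nu_i+c,\qquad w(\sigma_i\sigma_j-\sigma_j\sigma_i)\ge p^{n-1}(u_i+u_j)+c.$$
If $L/K$ has a Galois scaffold of any precision, then Assumption \ref{BE} holds with precision $c$.
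\end{theorem}

We do not claim that the third inequality is best possible.

In the proofs we take $\beta_i=b_i$. We say that $s$ has \emph{level} $k$ if $p^{n-k}\le s<p^{n-k+1}$. In that case $\Psi^{(s)}$ involves only $\Psi_k,\dots,\Psi_n$.

\subsection{Proof that (b) implies (c)}\label{sec-suff}
If (b) holds for $L/K$, then it holds for $L/K_{k-1}$ with $c+\gamma_k$ in place of $c$. So it is enough to prove that $\euc(L/K)\ge c$.

Choose $\mu_i\in K$ with $\sigma_iX\equiv X+\mu_i\bmod X\euP^{N_i}$. As $N_i>b_i$, we have $v(\mu_i)=v(X)+b_i$. Define $K$-linear maps $\partial_j$ on $L$ by $\partial_jX^a=\binom ajX^{a-j}$ for $0\le a<q$. Then $\partial_j\partial_k=\binom{j+k}j\partial_{j+k}$, and $w(\partial_j)=-jv(X)$ for $j<q$. The map $\tau_i=\sum_{j<q}\mu_i^j\partial_j$ sends $X^a$ to $(X+\mu_i)^a$. Hence
$$w(\sigma_i-\tau_i)\ge N_i,\qquad w(\mu_i^j\partial_j)=jb_i.$$

Say that $\Phi=\sum_{j\ge s}a_j\partial_j$, with $a_j\in K$ and $a_s\neq0$, has \emph{order $s$ and slope $r>0$} if $w(a_j\partial_j)\ge w(a_s\partial_s)+(j-s)r$ for all $j$. In that case $w(\Phi)=w(a_s\partial_s)$. Suppose that two maps have slope $r$ and that their orders add without carries in base $p$. Then their product has slope $r$, and both the orders and the values of $w$ add.

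By descending induction on $i$ we construct adapted $\Psi_i$, and maps $\Phi_i$ of order $p^{n-i}$ and slope $b_i$, such that
$$w(\Phi_i)=p^{n-i}b_i,\qquad w(\Psi_i-\Phi_i)\ge N_i=p^{n-i}b_i+\gamma_i+c.$$
Assume that this has been done for all indices greater than $i$. If $s$ has level $k>i$, then $\Phi^{(s)}$ has order $s$ and slope $b_i$, with $w(\Phi^{(s)})=\eub(s)$ and
\begin{equation}\label{approx}
w(\Psi^{(s)}-\Phi^{(s)})\ge\eub(s)+\gamma_k+c.
\end{equation}
For $s=0,1,\dots,p^{n-i}-1$ in turn, remove the $\partial_s$-term from $\tau_i$ by subtracting $\alpha_s\Phi^{(s)}$ with $\alpha_s\in K$. Here $\alpha_0=1$. At every stage $w(\alpha_s\Phi^{(s)})\ge sb_i$, and the $\partial_j$-term of the remainder has $w\ge jb_i$. Put
$$\Phi_i=\tau_i-\sum_{s<p^{n-i}}\alpha_s\Phi^{(s)},\qquad\Psi_i=\sigma_i-\sum_{s<p^{n-i}}\alpha_s\Psi^{(s)}.$$
For $s$ of level $k$, \eqref{approx} and \eqref{key} give
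$$w\bigl(\alpha_s(\Psi^{(s)}-\Phi^{(s)})\bigr)\ge p^{n-k}b_i+\gamma_k+c\ge N_i.$$
So $w(\Psi_i-\Phi_i)\ge N_i$. On $K_i$ the operator $\Psi_i$ acts as $\sigma_i-1$. Applying it to a prime element of $K_i$ gives $w(\Psi_i)\le p^{n-i}b_i$, and hence $w(\Phi_i)\le p^{n-i}b_i$. This forces the $\partial_{p^{n-i}}$-term of $\Phi_i$ to have $w=p^{n-i}b_i$, which completes the induction.

Now \eqref{approx} holds for all $s>0$. Modulo $\euP$, the entry $\psi^{(s)}(X^a)/X^a$ is a unit multiple of $\binom as$. By Lemma \ref{basis}(a), the $\psi^{(s)}$ form a basis of $\euA$. So the basis $e_s\in B$ dual to the $\Psi^{(s)}$ has $\|e_s\|=-\eub(s)$. For $s>0$ we have $\Phi^{(s)}X\in K$, so $\mu=\sum_{s>0}(\Phi^{(s)}X)e_s$ lies in $B$. Since $\hat X-X=\sum_{s>0}(\Psi^{(s)}X)e_s$, inequality \eqref{approx} gives $\|\hat X-X-\mu\|\ge v(X)+c$. Theorem \ref{main} applies. \qed

\subsection{Proof that (c) implies (b)}\label{sec-nec}
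For a function $h$ on $G$, let $\|h\|_k$ be the value of $\|\cdot\|$ on the restriction of $h$ to $H_{k-1}$, computed for $L/K_{k-1}$ with the same $\pi$.

\begin{lemma}\label{newton}
Suppose that $h(1)=0$ and $\|h\|_k\ge m_k$, where $m_1\le\dots\le m_n\le\infty$. Then $v(h(\sigma_i))\ge\min_{k\ge i}(m_k+p^{n-k}b_i)$.
\end{lemma}
\begin{proof}
Let $h_k$ be the polynomial of degree $<|H_{k-1}|$ interpolating $h$ on $H_{k-1}$, so that $h_{n+1}=0$. Then $h_k-h_{k+1}$ has coefficients in $\euP^{m_k}$. It is divisible by the monic integral polynomial $\prod_{\tau\in H_k}(T-z_\tau)$. For $k\ge i$, each of these $p^{n-k}$ factors has valuation at least $b_i$ at $T=z_{\sigma_i}$. Now sum over $k\ge i$.
\end{proof}

Adapted operators exist whenever $L/K$ has a Galois scaffold. Indeed, the coordinate $\theta f$ of Lemma \ref{rational} restricts to a coordinate for $L/K_{i-1}$. As $f$ takes values in $K$, the basis dual to the powers of $f|_{H_{i-1}}$ lies in $K[H_{i-1}]$. Its member of index $p^{n-i}$ has $w=p^{n-i}b$. Since $b\equiv b_i\bmod q$, a $K$-multiple of this member serves as $\Psi_i$.

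Now assume (c). Take any adapted operators, and let $X$ and $e_1$ be as in Proposition \ref{construct}(b). That proposition also applies to $L/K_{k-1}$ with precision $c+\gamma_k$. For this we use the operators $\Psi_k,\dots,\Psi_n$ and the element $\Psi_{k-1}^{p-1}\cdots\Psi_1^{p-1}\rho$, whose valuation is congruent to $b$ modulo $p^{n-k+1}$. These data produce the same element $X$, and the restriction of the same function $e_1$. So $\epsilon=\hat X-X-e_1$ satisfies $\|\epsilon\|_k\ge v(X)+c+\gamma_k$ for all $k$. Lemma \ref{newton} and \eqref{key} give $v(\epsilon(\sigma_i))\ge v(X)+N_i$, which is (b). \qed

\subsection{End of the proof of Theorem \ref{converse}}
Taking $X=X_n$ shows that (a) implies (b). It remains to deduce (a) from (b) and (c). Since $S(0)=p$, condition (c) gives $v(p)\ge\euc(L/K_{n-1})\ge c+\gamma_n$. By \eqref{key}, it follows that $v(p)+b_i\ge N_i$ for all $i$.

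Call $Z\in K_j^\times$ \emph{good} if its normalized valuation in $K_j$ is prime to $p$, and if for each $i\le j$ there is $\mu_i\in K$ with $\sigma_iZ\equiv Z+\mu_i\bmod Z\euP^{N_i}$. In that case $v(\mu_i)=v(Z)+p^{n-j}b_i$, and $Z/\mu_j$ has the properties required of $X_j$. By (b), $X$ is good for $j=n$. In particular $b_i\equiv-v(X)\bmod q$ for all $i$. So it suffices to show that the norm $Z'\in K_{j-1}$ of a good $Z\in K_j$ is good.

We may assume that $\mu_j=1$, so that $v(Z)<0$. Put $Q(T)=\prod_{k=0}^{p-1}(T+k)$. Then $Z'\equiv Q(Z)\bmod Z^p\euP^{N_j}$. For $i<j$ this gives $\sigma_iZ'\equiv Q(Z+\mu_i)\bmod Z^p\euP^{N_i}$. Since $Q\equiv T^p-T\bmod p$, the polynomial $Q(T+U)-Q(T)-Q(U)$ lies in $pTU\,\bZ[T,U]$. Its degree is at most $p$, so its value at $(Z,\mu_i)$ lies in
$$p\mu_iZ^{p-1}\euO\subseteq Z^p\euP^{v(p)+b_i}\subseteq Z^p\euP^{N_i}.$$
Therefore $\sigma_iZ'\equiv Z'+Q(\mu_i)\bmod Z'\euP^{N_i}$. The norm preserves normalized valuations, so $Z'$ is good. \qed

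\subsection{Proof of Theorem \ref{numerical}}
Restricting Theorem \ref{intro-thm}(ii) to $H_{k-1}$ shows that $L/K_{k-1}$ has a Galois scaffold. It satisfies the three inequalities with $c+\gamma_k$ in place of $c$. By Theorem \ref{converse} and Proposition \ref{construct}, it is therefore enough to prove $(R_c)$ for $L/K$.

Take adapted operators. A \emph{term} is an element $\Xi=\alpha\Psi^{(s)}$ with $\alpha\in K$ and $s>0$. If $s$ has level $k$, put $\omega(\Xi)=w(\Xi)+\gamma_k$. For $\xi\in K[G]$, let $\omega(\xi)$ be the least value of $\omega$ on the terms in its expansion. Thus $\omega\ge w$, and $\omega(\Psi_i)=p^{n-1}u_i$.

We first arrange that for every $i$,
\begin{equation}\label{expand}
\sigma_i-1=\Psi_i+\bigl(\text{terms of level}>i\text{ with }\omega\ge p^{n-1}u_i\bigr).
\end{equation}
Work downwards from $i=n$, and expand $\sigma_i=\sum e_s(\sigma_i)\Psi^{(s)}$ in $K[H_{i-1}]$. If $s$ has level $k\ge i$, then $e_s$ vanishes on $H_k$. By Lemma \ref{newton}, the corresponding term has $w\ge p^{n-k}b_i$, and so $\omega\ge p^{n-1}u_i$ by \eqref{key}. Replace $\Psi_i$ by the sum of the terms of level $i$. This sum acts as $\sigma_i-1$ on $K_i$, so its value of $w$ is exactly $p^{n-i}b_i$. Hence the operators remain adapted, and \eqref{expand} holds.

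Let $\partial$ be a $K$-linear derivation of $K[G]$ with $w(\partial\sigma_i)\ge p^{n-1}u_i+e$ for all $i$. We claim that $w(\partial\xi)\ge\omega(\xi)+e$ for all $\xi$. If this holds for $\Psi_{i+1},\dots,\Psi_n$, then the Leibniz rule gives it for all terms of level $>i$, and \eqref{expand} gives it for $\Psi_i$. The claim follows by descending induction. Apply it first to $\partial=[\sigma_j,\cdot\,]$ and then to $\partial=[\xi,\cdot\,]$. The result is
\begin{equation}\label{bracket}
w([\xi,\eta])\ge\omega(\xi)+\omega(\eta)+c\qquad(\xi,\eta\in K[G]).
\end{equation}

For $p$th powers we use Jacobson's formula \cite[V \S7]{Jac}. It says that in any ring, $(\sum\xi_l)^p-\sum\xi_l^p$ is an integral combination of Lie monomials of degree $p$ in the $\xi_l$ and of products $p\,\xi_{l_1}\cdots\xi_{l_p}$. Put $\euA_i=\euA\cap L[H_{i-1}]$ and $m_i=p\gamma_i+c$. We show by descending induction that
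\begin{equation}\label{power}
\xi^p\in\pi^{m_i}\euA_i\qquad\text{for all }\xi\in\euJ\cap\euA_i.
\end{equation}

Assume \eqref{power} for all larger indices. Then each term $\Xi$ of level $>i$ in \eqref{expand} has $w(\Xi^p)\ge p\,\omega(\Xi)+c\ge p^nu_i+c$. By \eqref{bracket}, the Lie monomials of degree $p$ in the summands of \eqref{expand} also have $w\ge p^nu_i+c$. Every summand has $w\ge b_i$, and
$$v(p)+b_i\ge d+b_i+c\ge p^nu_i+c.$$
So the same bound holds for $p$ times any product of summands. By the hypothesis on $\sigma_i^p$, it also holds for $(\sigma_i-1)^p$. Jacobson's formula now gives $w(\Psi_i^p)\ge p^nu_i+c$, that is, $\psi_i^p\in\pi^{m_i}\euA_i$.

By \eqref{bracket}, commutators in $\euA_i$ are divisible by $\pi^{2\gamma_i+c}$. Moreover $m_i\le(p-1)(2\gamma_i+c)$ and $m_i\le v(p)$. By Jacobson's formula, $\xi\mapsto\xi^p$ is additive on $\euA_i/\pi^{m_i}\euA_i$. Its kernel is an $\euO$-module containing $\psi_i,\dots,\psi_n$, all commutators, and the squares of its own elements. The kernel is also closed under products. For $p=2$ this is because the quotient ring is commutative, and for odd $p$ it follows from
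$$2\xi\eta=(\xi+\eta)^2-\xi^2-\eta^2+[\xi,\eta].$$
This proves \eqref{power}. The case $i=1$, together with \eqref{bracket}, gives $(R_c)$. \qed

\section{Examples and explicit precisions}\label{sec-examples}

\subsection{Extensions for which Assumption \ref{BE} is necessary}
Suppose that $L/K$ has a Galois scaffold. If $G$ is elementary abelian, then $F$ is symmetric and $S=p\prod_{\sigma\ne1}(1-T/z_\sigma)$. Hence $\euc(L/K)=v(p)-d$, and by Theorem \ref{numerical}, Assumption \ref{BE} holds with this precision.

If instead $K$ has characteristic $p$ and only $H_1$ is elementary abelian, then $\euc(L/K_{k-1})=\infty$ for $k\ge2$. By Theorem \ref{converse}, Assumption \ref{BE} again holds with $c=\euc(L/K)$. In particular, it is necessary and sufficient for a scaffold of precision $c$ on any extension of degree $p^2$ in characteristic $p$.

\subsection{Kummer extensions for formal groups}
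Let $\cF$ be a one-dimensional commutative formal group law over $\euO_K$, and let $\Gamma\subseteq\cF(\euP_K)$ be a subgroup of order $q$. Let $a\in\euP_K$ be such that $t=v_K(a)$ is prime to $p$ and $t<q\,v_K(g)$ for all $g\in\Gamma$. The series $\prod_{g\in\Gamma}\cF(T,g)-a$ has Weierstrass degree $q$, and any root $X$ has $v_K(X)=t/q$. So $L=K(X)$ is totally ramified and Galois over $K$, with group $\Gamma$ acting by $X\mapsto\cF(X,g)$. Extensions of this kind are central to Bondarko's work \cite{Bon00,Bon02}. We compute their precision.

\begin{proposition}\label{formal}
Suppose that $X\in L$ has valuation $t>0$ prime to $p$, and that $\sigma X=\cF(X,g_\sigma)$ with $g_\sigma\in\euP_K$ for all $\sigma\in G$. Let $\sum_{j<q}s_jT^j$ be the remainder of $[p]_\cF(T)/T$ on Weierstrass division by $\prod_\sigma(T-g_\sigma)$. Then
$$\euc(L/K)=\min_{0\le j<q}\,(v(s_j)+jt).$$
\end{proposition}
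\begin{proof}
The function $\mu(\sigma)=g_\sigma$ equals $\cF(\hat X,[-1]_\cF X)$. By \eqref{orbit}, $\mu\equiv\hat X-X\bmod\pi^{2t}\euB$. By Lemma \ref{fromX}, Assumption \ref{ass} holds and $x=\mu/X$ is a coordinate. The map $\sigma\mapsto g_\sigma$ is an injective homomorphism. So $F_x$ is symmetric and $S_x(T)=\sum s_jX^jT^j$. Now apply Lemma \ref{invariance}.
\end{proof}

\begin{example}
Let $K$ have characteristic $0$ and contain the $q$th roots of unity. Let $L=K(\sqrt[q]{1+a})$, where $t=v_K(a)$ is prime to $p$ and $0<t<pv_K(p)/(p-1)$. These are the extensions studied by Miyata \cite{Miy}. Taking for $\cF$ the multiplicative group, we obtain $\euc(L/K)=(p-1)t$.
\end{example}

\begin{example}\label{height}
Let $t=1$, and suppose that the reduction of $\cF$ has height $h\le n$. Then $s_j\in\euP_K$ for $j<p^h-1$, and $s_{p^h-1}$ is a unit. So $\euc(L/K)=p^h-1$.

If $h<n$, the same calculation gives $\euc(L/K_1)=p^h-1$, whereas $\gamma_2\ge b_1\ge q-1$. Thus $L/K$ has a Galois scaffold, but by Theorem \ref{converse}, Assumption \ref{BE} fails for every $c\ge1$. This happens for $\bQ_p(\zeta_{p^{m+n}})/\bQ_p(\zeta_{p^m})$ with $m\ge n\ge2$. For an example in characteristic $p$, take $n\ge3$ and a law $\cF$ of height $1$ over $K$ whose reduction has height $2$, and enlarge $K$ to contain its $p^n$-torsion points.
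\end{example}

Our last example shows that $\euc(L/K)$ is not determined by $K$, $G$ and the ramification filtration.

\begin{example}
Let $K/\bQ_p$ be finite, put $e=v_K(p)$, and let $\lambda\in K$ have valuation $\ell$ with $0<2p(p-1)\ell\le e$. Let $\cF_1=T+U+\lambda TU$. Let $\cF_2$ be the specialization at $\lambda^{p-1}$ of the universal deformation of a law of height $2$ over $\mathbb F_p$ \cite{LT}. For both laws, $[p](T)$ is a series in $T^p$ modulo $p$, and its coefficient of $T^p$ has valuation $(p-1)\ell$.

Put $r=e/(p^2-p)-\ell$, so that $r\ge\ell$. On the disc $v_K(T)\ge r$, the terms in $T$ and $T^p$ determine the Newton polygon. So for either law, the $p^2$-torsion points in this disc form a cyclic group of order $p^2$. Its generators have valuation $r$, and its elements of order $p$ have valuation $e/(p-1)-\ell$.

Enlarge $K$ to contain both groups, take $a=\pi_K$, and let $L_1$, $L_2$ be the resulting cyclic extensions. They have the same lower ramification numbers, namely the values $v(g)-1$ for $g\ne0$. However, Proposition \ref{formal} and Example \ref{height} give
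$$\euc(L_1/K)=\min\{v(p),(p-1)(v(\lambda)+1)\}\ge p^2,\qquad\euc(L_2/K)=p^2-1.$$
\end{example}

\end{document}
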